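\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main-thm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\fg}{\textup{\textsf{Fg}}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\en}{{\mathrm{e}}}
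\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Singular equivalences, Yoneda algebras and finite generation]
{Singular equivalences, Yoneda algebras and finite generation of Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields over which the finite generation condition \fg{} for Hochschild cohomology is an invariant of the singularity category of a Gorenstein algebra: they are exactly the perfect fields of positive characteristic. Over these fields, and only over these, \fg{} is equivalent to finiteness of the Yoneda algebra over a finitely generated central subalgebra. For singular equivalences given by complexes of bimodules we prove invariance over every field. In particular, the theorem of Psaroudakis, Skarts{\ae}terhagen and Solberg comparing \fg{} for $\Lambda$ and $a\Lambda a$ holds without its assumptions on the ground ring and on the simple modules.
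\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The subject of this paper is the extent to which the singularity category of an algebra controls the finite generation of its cohomology. We begin with the background and the known results, then state our main theorem, and end with an outline of the paper. A closer comparison with earlier work is made in Subsection~\ref{sub:comparison}.

Snashall and Solberg \cite{SS} used the Hochschild cohomology ring $\HH^*(\Lambda)$ to attach support varieties to modules over a finite dimensional algebra $\Lambda$. These varieties behave well under the condition \fg{} of \cite{EHSST}, which asks that $\HH^*(\Lambda)$ be noetherian and that the Yoneda algebra
\[
E(\Lambda)=\Ext^*_\Lambda(\Lambda/\rad\Lambda,\Lambda/\rad\Lambda)
\]
be a finitely generated module over it. The condition forces $\Lambda$ to be Gorenstein. Perfect complexes have trivial variety, so the theory takes place in the singularity category $\Dsg(\Lambda)$, the quotient of the bounded derived category by the perfect complexes \cite{Bu}. A triangle equivalence between singularity categories is called a singular equivalence.

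Let $a$ be an idempotent in an artin $k$-algebra $\Lambda$. Psaroudakis, Skarts{\ae}terhagen and Solberg \cite{PSS} studied the functor $e=a(-)\colon\fmod\Lambda\to\fmod a\Lambda a$. They call $e$ an \textbf{eventually homological isomorphism} if it preserves all extension groups above some fixed degree. The last part of their main theorem says that in this case $\Lambda$ satisfies \fg{} if and only if $a\Lambda a$ does, provided that $k$ is a field and that
\begin{equation}\label{eq:sep}
(\Lambda/\rad\Lambda)\otimes_k(\Lambda/\rad\Lambda)^\op\quad\text{is semisimple.}
\end{equation}
Invariance of \fg{} was later proved for singular equivalences of Morita type with level between Gorenstein algebras \cite{Sk}, for certain recollements of derived categories \cite{Qin}, and most recently for singular equivalences of $3$-adjoint type between algebras with separable semisimple quotients \cite{HQW}; see also \cite{Da}. In all these results the equivalence is given by bimodules.

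The statement one would like is that, among Gorenstein algebras, \fg{} depends only on the triangulated category $\Dsg(\Lambda)$. We decide this for every field. Call a graded algebra \textbf{centrally finite} if it is a finitely generated module over a subalgebra generated by finitely many central elements of positive even degree. The three parts of the following theorem are proved in Theorem~\ref{thm:idempotent}, in Theorem~\ref{thm:descent} with Corollary~\ref{cor:standard}, and in Theorem~\ref{thm:fields}.

\begin{main-thm}\
\begin{enumerate}
\item[(i)] Let $\Lambda$ be an artin algebra which is flat over a commutative artin ring $k$, and let $a\in\Lambda$ be an idempotent. If $e$ is an eventually homological isomorphism, then $\Lambda$ satisfies \fg{} if and only if $a\Lambda a$ does. If $e$ is only assumed to induce a singular equivalence, then $\Lambda$ satisfies \fg{} if and only if $a\Lambda a$ satisfies \fg{} and $e$ is an eventually homological isomorphism.
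\item[(ii)] Let $\Lambda$ and $\Gamma$ be finite dimensional algebras over any field, and let $X$ be a bounded complex of $\Gamma$-$\Lambda$-bimodules which is perfect over $\Lambda$. If $X\Lt_\Lambda-$ is bijective on $E(\Lambda)$ in large degrees and $\Gamma$ satisfies \fg{}, then so does $\Lambda$. Hence \fg{} is preserved by every singular equivalence between Gorenstein algebras which is given by a complex of bimodules perfect on both sides.
\item[(iii)] For a field $k$ the following are equivalent.
\begin{enumerate}
\item[(a)] The field $k$ is perfect of positive characteristic.
\item[(b)] A finite dimensional $k$-algebra satisfies \fg{} if and only if its Yoneda algebra is centrally finite.
\item[(c)] Whenever $\Lambda$ and $\Gamma$ are finite dimensional Gorenstein $k$-algebras and there is a $k$-linear triangle equivalence $\Dsg(\Lambda)\simeq\Dsg(\Gamma)$, the algebra $\Lambda$ satisfies \fg{} if and only if $\Gamma$ does.
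\end{enumerate}
\end{enumerate}
\end{main-thm}

Flatness in (i) is part of the definition of \fg{} in \cite{PSS}, so (i) covers every case in which the question is posed. The Gorenstein assumption in (ii) and (iii) cannot be dropped \cite[Example~7.5]{Sk}.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the known results that we need. In Section~\ref{sec:standard} we construct Hochschild classes of degree two which compensate for the failure of \eqref{eq:sep}, and use them to prove (i) and (ii). In Section~\ref{sec:charp} we lift Frobenius powers of central elements from the Yoneda algebra to Hochschild cohomology, which gives the positive half of (iii). In Section~\ref{sec:gluing} we develop a method for producing singular equivalences that need not come from bimodules. Section~\ref{sec:examples} applies it to obtain counterexamples over all the remaining fields.

\subsection*{Conventions and Notation}
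Except in Subsection~\ref{sub:idempotent}, $k$ is a field, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Algebras named $\Lambda,\Gamma,A,B$ are finite dimensional, their modules are finitely generated left modules, and $k$ acts centrally on bimodules. We write $\Lambda^\en=\Lambda\otimes\Lambda^\op$ and $\Db(\Lambda)=\Db(\fmod\Lambda)$. Complexes are graded cohomologically, and $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$. The thick subcategory generated by $G$ is $\thick(G)$. ``Finite over $H$'' means finitely generated as an $H$-module. A bounded complex of bimodules is \textbf{biperfect} if it is perfect on each side, and \textbf{biprojective} if its terms are projective on each side. Truncating a projective resolution shows that every biperfect complex is quasi-isomorphic to a biprojective one.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation for the action of Hochschild cohomology and state the results from the literature that are used throughout.

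\subsection{Hochschild cohomology}
The graded commutative ring $\HH^*(\Lambda)=\Ext^*_{\Lambda^\en}(\Lambda,\Lambda)$ acts centrally on $\Db(\Lambda)$, and hence on $\Dsg(\Lambda)$. A class $h$ acts on $M$ by $h\cdot M=h\Lt_\Lambda M$. On a complex of bimodules $Y$ there are two central actions, written $h\cdot Y$ and $Y\cdot h$. Put $S=\Lambda/\rad\Lambda$ and
\[
G_\Lambda=\Hom_k(S,S)\cong S\otimes DS\cong(\Lambda/\rad\Lambda)\otimes(\Lambda/\rad\Lambda)^\op.
\]
Adjunction gives an isomorphism of $\HH^*(\Lambda)$-modules
\begin{equation}\label{eq:adj}
\Ext^*_{\Lambda^\en}(\Lambda,G_\Lambda)\cong E(\Lambda).
\end{equation}

Suppose that $\Lambda$ satisfies \fg{}. Then $\Lambda$ is Gorenstein \cite{EHSST}. Moreover $\HH^*(\Lambda)$ is finite over a subalgebra $k[h_1,\dots,h_m]$ generated in positive even degrees. Since $\Db(\Lambda)=\thick(S)$, it follows that
\begin{equation}\label{eq:fg}
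\Hom^*(M,N)\text{ is finite over }k[h_1,\dots,h_m]\text{ for all }M,N\in\Db(\Lambda).
\end{equation}

\subsection{Singularity categories and idempotents}

\begin{thm}[Buchweitz \cite{Bu}]\label{thm:buchweitz}
Let $\Lambda$ be Gorenstein. Then $\Dsg(\Lambda)$ is triangle equivalent to the homotopy category of acyclic complexes of finitely generated projective modules. For $M,N\in\Db(\Lambda)$, the map $\Hom_{\Db(\Lambda)}(M,N[n])\to\Hom_{\Dsg(\Lambda)}(M,N[n])$ is bijective for $n\gg0$.
\end{thm}

Tensor products of Gorenstein algebras over $k$ are Gorenstein \cite{AR}. If $A$ is Gorenstein and $N$ is a biprojective $A$-bimodule, then $\bigl(\begin{smallmatrix}A&0\\N&A\end{smallmatrix}\bigr)$ is Gorenstein \cite[Theorem~3.3]{Ch}.

For an idempotent $a$ in an artin algebra $\Lambda$, let $S'$ be the top of $\Lambda/\Lambda a\Lambda$, and consider the conditions
\[
(\alpha)\ \id_\Lambda S'<\infty,\quad
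(\beta)\ \pd_{a\Lambda a}a\Lambda<\infty,\quad
(\gamma)\ \pd_\Lambda S'<\infty,\quad
(\delta)\ \pd_{(a\Lambda a)^\op}\Lambda a<\infty.
\]

\begin{thm}[{\cite[Main Theorem and Corollary~3.12]{PSS}}]\label{thm:pss}
The functor $e$ is an eventually homological isomorphism if and only if $(\alpha)$ and $(\beta)$ hold, if and only if $(\gamma)$ and $(\delta)$ hold. In this case the maps induced by $e$ on extension groups are bijective in large degrees. The functor $e$ induces a singular equivalence if and only if $(\beta)$ and $(\gamma)$ hold.
\end{thm}

\section{Eventually homological isomorphisms over arbitrary fields}\label{sec:standard}

Here we prove the first two parts of the Main Theorem. Without \eqref{eq:sep}, the rings $\HH^*(\Lambda)$ and $\HH^*(a\Lambda a)$ may differ in every positive degree. An example is $\Lambda=k\times L$ and $a=(1,0)$, with $L$ an inseparable field extension of $k$. We therefore show only that the difference is finite over a ring of cohomology operators.

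\subsection{Cohomology operators}
Under \eqref{eq:sep} the bimodule $\Lambda$ lies in $\thick(G_\Lambda)$. In general an iterated cone on $\Lambda$ does. The operators in the next proof are those of Gulliksen \cite{Gu}, in the form used in \cite{AB}. We apply them to the diagonal of the ground field.

\begin{prop}\label{prop:operators}
There are objects $\Lambda=K_0,K_1,\dots,K_s$ of $\Db(\Lambda^\en)$, each with commuting endomorphisms $\chi_1,\dots,\chi_s$ of degree two, and triangles
\[
K_i\longrightarrow K_{i-1}\xrightarrow{\ \chi_i\ }K_{i-1}[2]\longrightarrow K_i[1]\qquad(1\le i\le s)
\]
whose maps commute with all the $\chi_j$, such that $K_s\in\thick(G_\Lambda)$.
\end{prop}

\begin{proof}
Let $F$ be the prime field of $k$. Choose a basis of $\Lambda$ containing a basis of $\rad\Lambda$. The structure constants show that $\Lambda$ and its radical are defined over a finitely generated subfield of $k$. The assertion passes from that subfield to $k$ by extension of scalars, so we may assume that $k$ is finitely generated over $F$.

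As $F$ is perfect, $L\otimes_FL'$ is a regular noetherian ring of finite Krull dimension for all finite field extensions $L,L'$ of $k$. Let $O$ be the localisation of $k\otimes_Fk$ at the kernel of the multiplication map. It is a regular local ring with residue field $k$; let $f_1,\dots,f_s$ be a regular system of parameters. Put
\[
\Sigma=(\Lambda\otimes_F\Lambda^\op)\otimes_{k\otimes_Fk}O,
\]
and define $\overline\Sigma$ in the same way from $\Lambda/\rad\Lambda$. Both algebras are free of finite rank over $O$, and $\Sigma\otimes_Ok=\Lambda^\en$ and $\overline\Sigma\otimes_Ok=G_\Lambda$. The ring $\overline\Sigma$ is a central localisation of a finite product of Azumaya algebras over rings $L\otimes_FL'$, so it has finite global dimension. The radical layers of $\Lambda$ are finitely generated $\overline\Sigma$-modules. Therefore $\Lambda\in\thick(\overline\Sigma)$ in the derived category of $\Sigma$.

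Let $C$ be the Koszul dg algebra over $O$ with generators $c_i$ and $dc_i=f_i$. The quasi-isomorphism $\Sigma\otimes_OC\to\Lambda^\en$ identifies the two derived categories. The dg algebra $C\otimes_OC$ is the exterior algebra over $C$ on the cycles $y_i=c_i\otimes1-1\otimes c_i$. Adjoin to it divided power variables $T_j$ of degree $-2$ with $dT_j=y_j$, for $i<j\le s$, and call the result $W_i$. Each $W_i$ is semifree as a right $C$-module, $W_0\to C$ is a quasi-isomorphism of $C$-bimodules, and $W_s=C\otimes_OC$. The operators $\chi_j=\partial/\partial T_j$ are commuting bimodule chain maps of degree two on each $W_i$, and
\[
0\longrightarrow W_i\longrightarrow W_{i-1}\xrightarrow{\ \chi_i\ }W_{i-1}[2]\longrightarrow0
\]
is exact. The dg $\Sigma\otimes_OC$-modules $K_i=W_i\otimes_C\Lambda$ thus fit into the required triangles, and $K_0\cong\Lambda$. Finally $K_s=C\otimes_O\Lambda$ lies in $\thick(C\otimes_O\overline\Sigma)=\thick(G_\Lambda)$.
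\end{proof}

On $K_0$ the operators are classes $\chi_1,\dots,\chi_s\in\HH^2(\Lambda)$. We write $H[\chi]$ for $H[\chi_1,\dots,\chi_s]$.

\begin{lem}\label{lem:operators}
Let $U$ be a $k$-linear cohomological functor on $\Db(\Lambda^\en)$ such that $U^*(Y)=\bigoplus_nU(Y[n])$ is bounded below for every $Y$. Let $H$ be a finitely generated commutative algebra, graded in nonnegative even degrees, which acts naturally on $U^*$. If $U^*(G_\Lambda)$ is finite over $H$, then $U^*(\Lambda)$ is finite over $H[\chi]$.
\end{lem}

\begin{proof}
Since $K_s\in\thick(G_\Lambda)$, the module $U^*(K_s)$ is finite over $H$. Suppose that $U^*(K_i)$ is finite over $H[\chi]$. The cokernel of $\chi_i$ on $U^*(K_{i-1})$ embeds in a shift of $U^*(K_i)$, so it is finite over $H[\chi]$. By the graded Nakayama lemma, so is $U^*(K_{i-1})$.
\end{proof}

\begin{cor}\label{cor:criterion}
If $E(\Lambda)$ is finite over a finitely generated graded subalgebra $H$ of $\HH^\ev(\Lambda)$, then $\Lambda$ satisfies \fg{}.
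\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:operators} to $U=\Hom(\Lambda,-)$, using \eqref{eq:adj}. It shows that $\HH^*(\Lambda)$ is finite over $H[\chi]$, and hence noetherian.
\end{proof}

\subsection{Functors given by bimodules}
We can now prove the second part of the Main Theorem.

\begin{thm}\label{thm:descent}
Let $X$ be a bounded complex of $\Gamma$-$\Lambda$-bimodules which is perfect over $\Lambda$, and put $M=X\Lt_\Lambda S$. Assume that the induced map $E(\Lambda)\to\End^*_{\Db(\Gamma)}(M)$ is bijective in large degrees. If $\Gamma$ satisfies \fg{}, then so does $\Lambda$.
\end{thm}

\begin{proof}
We may assume that the terms of $X$ are projective over $\Lambda$. Let $\widetilde X\to X$ be a projective resolution over $\Gamma\otimes\Lambda^\op$. For a bounded complex $Y$ of $\Lambda$-bimodules, let $C(Y)$ be the cone of the natural chain map $Y\to\Hom_\Gamma(\widetilde X,X\otimes_\Lambda Y)$, and put $U^*(Y)=\Hom^*(\Lambda,C(Y))$. This is a cohomological functor on $\Db(\Lambda^\en)$ with values bounded below, and there is a natural long exact sequence
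\[
\cdots\to\Ext^n_{\Lambda^\en}(\Lambda,Y)\to\Ext^n_{\Gamma\otimes\Lambda^\op}(X,X\otimes_\Lambda Y)\to U^n(Y)\to\cdots.
\]
For $Y=G_\Lambda$ the first map is $E(\Lambda)\to\End^*(M)$. So $U^*(G_\Lambda)$ is finite dimensional, and $U^*(\Lambda)$ is finite over $k[\chi]$ by Lemma~\ref{lem:operators}. For $Y=\Lambda$ the first map is the ring homomorphism
\[
\rho\colon\HH^*(\Lambda)\to\Ext^*_{\Gamma\otimes\Lambda^\op}(X,X),\qquad g\mapsto X\cdot g.
\]
Its cokernel is therefore a noetherian $k[\chi]$-module.

Choose $h_1,\dots,h_m\in\HH^\ev(\Gamma)$ as in \eqref{eq:fg}, and put $u_i=h_i\cdot X$. These elements are central in $\Ext^*(X,X)$. The powers of $u_i$ generate a finite submodule of the cokernel of $\rho$, so there are homogeneous relations
\[
u_i^{n_i}+\sum_{j<n_i}\rho(c_{ij})u_i^j=\rho(g_i),\qquad c_{ij}\in k[\chi],\quad g_i\in\HH^\ev(\Lambda).
\]
Let $H$ be the subalgebra of $\HH^\ev(\Lambda)$ generated by the $\chi_j$ and the $g_i$. The commutative algebra $\rho(H)[u_1,\dots,u_m]$ is finite over $H$. It acts on $\End^*(M)$ through $-\Lt_\Lambda S$, and $\End^*(M)$ is finite over it by \eqref{eq:fg}. Thus $\End^*(M)$ is finite over $H$. The map $E(\Lambda)\to\End^*(M)$ is $H$-linear with finite dimensional kernel, so $E(\Lambda)$ is finite over $H$. Now apply Corollary~\ref{cor:criterion}.
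\end{proof}

\begin{cor}\label{cor:standard}
Let $\Lambda$ and $\Gamma$ be Gorenstein, and let $X$ be a biperfect complex such that $X\Lt_\Lambda-$ induces an equivalence $\Dsg(\Lambda)\to\Dsg(\Gamma)$. Then $\Lambda$ satisfies \fg{} if and only if $\Gamma$ does.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:buchweitz}, Theorem~\ref{thm:descent} applies to $X$. The right adjoint of $X\Lt_\Lambda-$ is given by $X^\vee=\RHom_\Gamma(X,\Gamma)$, which is perfect over $\Gamma$. As observed in \cite[Section~3]{Da}, it is also perfect over $\Lambda$. Indeed $\RHom_\Lambda(S,X^\vee)=\RHom_\Gamma(X\Lt_\Lambda S,\Gamma)$ is bounded, so $X^\vee$ has finite injective dimension over the Gorenstein algebra $\Lambda$. The adjunction then descends to the singularity categories. Hence $X^\vee$ induces the inverse equivalence, and Theorem~\ref{thm:descent} applies to it too.
\end{proof}

\subsection{Idempotents}\label{sub:idempotent}
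In this subsection $k$ is a commutative artin ring. The following lemma shows that the case of a field is the only substantial one.

\begin{lem}\label{lem:base}
Suppose that $k$ is local and not a field, and that $\Lambda\ne0$ is an artin algebra flat over $k$. Then $\Lambda$ has infinite global dimension and does not satisfy \fg{}.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field and $M=\Lambda\otimes_k\kappa$. Then $\Ext^*_\Lambda(M,S)=\Ext^*_k(\kappa,S)$ is nonzero in every nonnegative degree. A class $h\in\HH^n(\Lambda)$ acts on $M$ as $h\Lt_k\kappa$, where $h$ is regarded as a map $\Lambda\to\Lambda[n]$ of left modules. This is zero for $n>0$. So $\Ext^*_\Lambda(M,S)$ is not finite over $\HH^*(\Lambda)$, whereas \fg{} would make it finite.
\end{proof}

We arrive at the first part of the Main Theorem.

\begin{thm}\label{thm:idempotent}
Let $\Lambda$ be an artin algebra flat over $k$, and let $a\in\Lambda$ be an idempotent.
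\begin{enumerate}
\item[(i)] If $e$ is an eventually homological isomorphism, then $\Lambda$ satisfies \fg{} if and only if $a\Lambda a$ does.
\item[(ii)] If $e$ induces a singular equivalence, then $\Lambda$ satisfies \fg{} if and only if $a\Lambda a$ satisfies \fg{} and $e$ is an eventually homological isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Decomposing $k$, we may assume that $k$ is local and $\Lambda\neq0$. Suppose first that $k$ is not a field. Then $\Lambda$ has infinite global dimension, so $a\Lambda a\ne0$. The algebra $a\Lambda a$ is flat, being a $k$-module summand of $\Lambda$. By Lemma~\ref{lem:base}, neither algebra satisfies \fg{}.

Now let $k$ be a field. By Theorem~\ref{thm:pss}, Theorem~\ref{thm:descent} applies to $X=a\Lambda$, so \fg{} passes from $a\Lambda a$ to $\Lambda$. It also applies to $X=\Lambda a$, because $(\delta)$ holds and $\Lambda a\Lt_{a\Lambda a}-$ is fully faithful. This gives the converse.

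(ii) Conditions $(\beta)$ and $(\gamma)$ hold. If $\Lambda$ satisfies \fg{}, then it is Gorenstein, so $(\gamma)$ implies $(\alpha)$ and $e$ is an eventually homological isomorphism. The rest follows from (i).
\end{proof}

\section{Yoneda algebras in positive characteristic}\label{sec:charp}

In this section we show that, over a perfect field of characteristic $p>0$, the condition \fg{} can be read from the ring $E(\Lambda)$. The argument uses only the axioms of a triangulated category.

Let $\cU$ be a set of objects in a $k$-linear triangulated category. A \textbf{central element} of $\cU$ of even degree $n$ is a family of maps $z_U\colon U\to U[n]$, for $U\in\cU$, which commutes with all morphisms of all degrees between objects of $\cU$. It extends to shifts, finite direct sums and direct summands of these objects. For cones we need to take a power.

\begin{lem}\label{lem:frobenius}
Assume that $k$ has characteristic $p>0$. Let $z$ be a central element of $\cU$ of even degree, and let $U\to V\xrightarrow{g}W\xrightarrow{h}U[1]$ be a triangle with $U,V\in\cU$. Then $z^{p^2}$ extends to a central element of $\cU\cup\{W\}$.
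\end{lem}

\begin{proof}
Complete $(z_U,z_V)$ to a morphism of triangles by a map $z_W$. The formula $\delta(\varphi)=z\varphi-\varphi z$ defines a derivation on the graded morphisms between objects of $\cU\cup\{W\}$. It vanishes on $g$, on $h$, and on all morphisms between objects of $\cU$.

Let $Y\in\cU$ and $\varphi\in\Hom^*(Y,W)$. Then $h\delta(\varphi)=\delta(h\varphi)=0$, so $\delta(\varphi)=g\psi$ with $\psi\in\Hom^*(Y,V)$. Hence $\delta^2(\varphi)=g\delta(\psi)=0$. Dually, $\delta^2=0$ on $\Hom^*(W,Y)$. For $\varphi\in\End^*(W)$ we now get $h\delta^2(\varphi)=\delta^2(h\varphi)=0$. So $\delta^2(\varphi)=g\psi$ with $\psi\in\Hom^*(W,V)$, and $\delta^4(\varphi)=g\delta^2(\psi)=0$. Since $p^2\ge4$, we conclude that
\[
z^{p^2}\varphi-\varphi z^{p^2}=\delta^{p^2}(\varphi)=0
\]
for every $\varphi$.
\end{proof}

\begin{thm}\label{thm:yoneda}
Assume that $k$ has positive characteristic and that $\Lambda$ satisfies \eqref{eq:sep}, as it does if $k$ is perfect. Then $\Lambda$ satisfies \fg{} if and only if $E(\Lambda)$ is centrally finite.
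\end{thm}

\begin{proof}
Necessity follows from \eqref{eq:fg}. Suppose that $E(\Lambda)$ is centrally finite, and put $G=G_\Lambda$. By the K\"unneth formula, $\Ext^*_{\Lambda^\en}(G,G)\cong E(\Lambda)\otimes E(\Lambda)^\op$. So this algebra is finite over $k[z_1,\dots,z_m]$ for some central elements $z_i$ of positive even degree.

By \eqref{eq:sep}, every simple bimodule is a summand of $G$. Thus $\Lambda$ is obtained from $G$ in $\Db(\Lambda^\en)$ by finitely many shifts, sums, summands and cones. Let $\cU$ be the finite set of objects that occur. By Lemma~\ref{lem:frobenius}, there is a power $q$ of $p$ such that all the $z_i^q$ extend to central elements of $\cU$. They define a central action of a polynomial ring $H$ on $\cU$, and $\End^*(G)$ is finite over $H$. The long exact sequences show inductively that $\Hom^*(U,G)$ is finite over $H$ for every $U\in\cU$. In particular $\Hom^*(\Lambda,G)$ is finite over $H$. By centrality, $H$ acts on it through a homomorphism $H\to\End^*(\Lambda)=\HH^*(\Lambda)$. We conclude by \eqref{eq:adj} and Corollary~\ref{cor:criterion}.
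\end{proof}

Central finiteness is visible in the singularity category, whatever the field.

\begin{lem}\label{lem:transfer}
Let $\Lambda$ be Gorenstein and let $\Gamma$ satisfy \fg{}. If there is a fully faithful $k$-linear triangle functor $\Dsg(\Lambda)\to\Dsg(\Gamma)$, then $E(\Lambda)$ is centrally finite.
\end{lem}

\begin{proof}
Put $\widehat E=\End^*_{\Dsg(\Lambda)}(S)$, and choose $h_1,\dots,h_m\in\HH^\ev(\Gamma)$ as in \eqref{eq:fg}. The functor turns them into central elements of $\widehat E$. By Theorem~\ref{thm:buchweitz} for both algebras, there is an $n>0$ such that $\widehat E^{\ge n}$ is finite over $k[h_1,\dots,h_m]$ and the ring homomorphism $E(\Lambda)\to\widehat E$ is bijective in degrees at least $n$. Let $z_i\in E(\Lambda)$ be the preimage of $h_i^n$. A commutator with $z_i$ lies in degrees at least $n$ and maps to zero, so $z_i$ is central. Since $E(\Lambda)^{\ge n}\cong\widehat E^{\ge n}$ is finite over $k[z_1,\dots,z_m]$, so is $E(\Lambda)$.
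\end{proof}

Combining the last two results, we obtain the following.

\begin{cor}\label{cor:charp}
Over a perfect field of positive characteristic, \fg{} is preserved by every $k$-linear singular equivalence between Gorenstein algebras.
\end{cor}

\section{Singular equivalences between triangular matrix algebras}\label{sec:gluing}

The singularity category of a triangular matrix algebra is glued from two pieces along a bimodule. In this section we show that the bimodule can be altered without changing the triangulated category. We first isolate the part of a dg category that determines the triangles, then apply this to gluing (Proposition~\ref{prop:equivalence}), and finally construct suitable alterations (Proposition~\ref{prop:invisible}).

\subsection{Truncations of dg categories}
All dg categories are $k$-linear. A dg functor is a \textbf{$2$-equivalence} if it is essentially surjective on $H^0$ and bijective on $H^0$ and $H^{-1}$ of all morphism complexes. The description of triangles by Massey products used below goes back to Heller \cite{He}; see also \cite{RSV}.

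\begin{lem}\label{lem:massey}
Consider two dg categories which are closed under shifts and cones. If they are connected by a zigzag of $2$-equivalences through arbitrary dg categories, then their homotopy categories are $k$-linearly triangle equivalent.
\end{lem}

\begin{proof}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}W$ be closed maps of degree zero whose consecutive composites are null-homotopic. The Massey product $\langle h,g,f\rangle\subseteq H^{-1}(X,W)$ consists of the classes of $ha-bf$, where $da=gf$ and $db=hg$. It is a coset of $hH^{-1}(X,Z)+H^{-1}(Y,W)f$. Hence a $2$-equivalence preserves the category $H^0$, the bimodule $H^{-1}$ and these products. It suffices to recover the triangulation from these data.

The object $X[1]$, with its canonical class $s_X\in H^{-1}(X,X[1])$, represents the functor $H^{-1}(X,-)$. This determines the shift functor. We claim that
\[
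X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]
\]
is distinguished if and only if every functor $\Hom(V,-)$ turns it into a long exact sequence and $s_X\in\langle h,g,f\rangle$.

Closed maps of degree zero out of $\cone(f)$ correspond to pairs $(g',a')$, where $g'$ is a closed map out of $Y$ and $da'=g'f$. The null-homotopic maps are the pairs $(db,bf+dc)$, and the projection $\pi\colon\cone(f)\to X[1]$ is $(0,s_X)$. So standard triangles have the two properties. Conversely, suppose that $ha-bf=s_X+dc$. The map $\varphi=(g,a)\colon\cone(f)\to Z$ restricts to $g$, and $h\varphi-\pi=(db,bf+dc)$ is null-homotopic. By the five lemma $\varphi$ is invertible, so the triangle is isomorphic to a standard one.
\end{proof}

For a dg category $\cT$ and a dg $\cT$-bimodule $\Psi$ we use the following form of the gluing of \cite{KL}. The objects of $\cG(\cT,\Psi)$ are triples $(X,Z,\mu)$, with $X,Z\in\cT$ and $\mu\in\Psi(Z,X)$ a cocycle of degree one. The morphisms to $(X',Z',\mu')$ are triples
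\[
(f,g,h)\in\cT(X,X')\oplus\cT(Z,Z')\oplus\Psi(Z,X').
\]
They are composed as matrices $\bigl(\begin{smallmatrix}f&h\\0&g\end{smallmatrix}\bigr)$, and in degree $n$ the differential is
\[
d(f,g,h)=(df,\ dg,\ dh+\mu'g-(-1)^nf\mu).
\]
Let $\cA=\tau_{\le0}\cT$ be the dg subcategory obtained by truncating all morphism complexes. The derived category $\mathsf D(\cA^\en)$ of $\cA$-bimodules has truncation functors, computed objectwise.

\begin{lem}\label{lem:gluing}
The inclusion $\cG(\cA,\Psi)\to\cG(\cT,\Psi)$ is a $2$-equivalence. So is the functor $\cG(\cA,\Psi)\to\cG(\cA,\Psi')$ induced by a map of $\cA$-bimodules which is bijective on $H^{-1}$, $H^0$ and $H^1$.
\end{lem}

\begin{proof}
Each morphism complex has $\Psi(Z,X')$ as a subcomplex, with quotient $\cT(X,X')\oplus\cT(Z,Z')$, and similarly over $\cA$. The five lemma gives bijectivity on $H^0$ and $H^{-1}$. Triples with cohomologous $\mu$ are isomorphic by a map $(1,1,h)$, which gives essential surjectivity.
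\end{proof}

\subsection{Invisible morphisms}
Fix a Gorenstein algebra $A$. Let $\cT$ be the dg category of acyclic complexes of finitely generated projective $A$-modules, and let $\cA=\tau_{\le0}\cT$. For a biprojective complex $Y$ of $A$-bimodules, $Y\otimes_A-$ is a dg endofunctor of $\cT$. Put
\[
\Psi_Y(Z,X)=\Hom_A(Z,Y\otimes_AX).
\]
This is exact in $Y$. It is acyclic if $Y$ is a projective bimodule, since $Y\otimes_AX$ is then contractible. So $Y\mapsto\Psi_Y$ is a triangle functor from the biperfect objects of $\Db(A^\en)$ to $\mathsf D(\cA^\en)$, and it vanishes on perfect complexes of bimodules.

Let $Y$ be biperfect and $m\gg0$. Truncating a projective resolution gives a triangle
\[
P\longrightarrow Y\longrightarrow N[m]\longrightarrow P[1]
\]
with $P$ perfect over $A^\en$ and $N$ a biprojective bimodule. We define the Gorenstein algebra
\[
\Lambda(Y)=\begin{pmatrix}A&0\\N&A\end{pmatrix}.
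\]
Any choice of $N$ will do, but when two such algebras are compared we use the same $m$.

\begin{defn}
A morphism $\theta\colon Y_1\to Y_2$ between biperfect objects of $\Db(A^\en)$ is \textbf{invisible} if the induced map $\tau_{\le n+3}\Psi_{Y_1}\to\tau_{\ge n}\Psi_{Y_2}$ is zero in $\mathsf D(\cA^\en)$ for every integer $n$.
\end{defn}

Shifts of an invisible morphism are invisible, and so are its composites with other morphisms between biperfect objects.

\begin{prop}\label{prop:equivalence}
If $\theta\colon Y_1\to Y_2$ is invisible, then there is a $k$-linear triangle equivalence
\[
\Dsg\bigl(\Lambda(\cone\theta)\bigr)\simeq\Dsg\bigl(\Lambda(Y_1[1]\oplus Y_2)\bigr).
\]
\end{prop}

\begin{proof}
Let $\Lambda=\bigl(\begin{smallmatrix}A&0\\N&A\end{smallmatrix}\bigr)$, with diagonal idempotents $e_1$ and $e_2$, so that $e_2\Lambda e_1=N$ and $e_1\Lambda e_2=0$. A complex of projective $\Lambda$-modules has the form $(\Lambda e_1\otimes_AX)\oplus(\Lambda e_2\otimes_AZ)$. Here $X$ and $Z$ are complexes of projective $A$-modules, and the differential has one further component, a closed map $Z\to N\otimes_AX$ of degree one. The complex is acyclic if and only if $X$ and $Z$ are. Writing morphisms as matrices, we see that the dg category of these acyclic complexes is $\cG(\cT,\Psi_N)$. By Theorem~\ref{thm:buchweitz}, its homotopy category is $\Dsg(\Lambda)$.

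Let $N$ and $N'$ be the bimodules of the two algebras in the statement, and put $\Psi_i=\Psi_{Y_i}[-m]$. In $\mathsf D(\cA^\en)$, the bimodules $\Psi_N$ and $\Psi_{N'}$ are the cones of two maps $\Psi_1\to\Psi_2$, induced by $\theta$ and by zero. For either map there are morphisms
\[
\cone(\Psi_1\to\Psi_2)\longleftarrow\cone(\tau_{\le2}\Psi_1\to\Psi_2)\longrightarrow\cone(\tau_{\le2}\Psi_1\to\tau_{\ge-1}\Psi_2).
\]
The first is bijective on $H^i$ for $i\le1$, and the second for $i\ge-1$. Since $\theta$ is invisible, the objects on the right are isomorphic for the two maps. Thus $\Psi_N$ and $\Psi_{N'}$ are connected by a zigzag of maps of $\cA$-bimodules which are bijective on $H^{-1}$, $H^0$ and $H^1$. Now apply Lemmas~\ref{lem:gluing} and~\ref{lem:massey}.
\end{proof}

\subsection{Algebras over the dual numbers}
From now on $R=k[x]/(x^2)$ and $A=B\otimes R$, where $B$ has finite global dimension. Then $A$ is Gorenstein. We fix the heart $\cH$ of a bounded $t$-structure on $\Db(B)$, and an integer $d\geq0$ such that $\Hom(M,M'[j])=0$ for all $M,M'\in\cH$ and $j>d$. Our first aim is to describe $\cA$ in terms of $\cH$.

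Let $k[t]$ be the dg algebra with $t$ in degree $-1$ and zero differential. Let $\cP$ be the dg category of those dg $B$-$k[t]$-bimodules $V$ which, as graded bimodules, have the form $\overline V\otimes k[t]$ with $\overline V$ finitely generated and graded projective over $B$. We regard $\overline V=V/Vt$ as a bounded complex of projective $B$-modules. Filtering by degree in $\overline V$ exhibits $V$ as a finite iterated extension of shifts of objects $P\otimes k[t]$, with $P$ projective. In particular $V$ is K-projective. For every integer $j$, the submodule $Vt^j$ of $V[t^{-1}]$ also belongs to $\cP$, and its reduction is $\overline V[j]$.

Let $T$ be the complex $\cdots\xrightarrow{x}R\xrightarrow{x}R\xrightarrow{x}\cdots$, with basis element $v_n$ in degree $n$. Setting $tv_n=(-1)^nv_{n-1}$ makes it a dg $k[t]$-module on which $t$ is invertible. The map $k[t^{\pm1}]\to\Hom_R(T,T)$ is a quasi-isomorphism. We obtain a dg functor
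\[
\Pi\colon\cP\to\cT,\qquad\Pi V=V\otimes_{k[t]}T,
\]
which commutes with shifts and cones and satisfies $\Pi(Vt^j)=\Pi V$.

\begin{lem}\label{lem:rees}\
\begin{enumerate}
\item[(i)] Let $V,W\in\cP$, and suppose that $\Hom_B(\overline V,\overline W)$ has cohomology only in degrees $u\le i\le v$. Then $H^i\cP(V,W)=0$ for $i>v$, and $\Pi$ is bijective on $H^i\cP(V,W)$ for $i\le u$.
\item[(ii)] Every object of $H^0\cT$ is isomorphic to $\Pi V$ for some $V$ with $\overline V\in\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $\Hom(V,W[t^{-1}])\to\cT(\Pi V,\Pi W)$ is a quasi-isomorphism. This holds for objects of the form $P\otimes k[t]$, and hence in general by the filtration above. The source is filtered by the complexes $\cP(V,Wt^j)$, with quotients $\Hom_B(\overline V,\overline W)[j]$. The filtration is finite in each degree. The layers with $j\ge0$ make up $\cP(V,W)$ and have cohomology in degrees at most $v$. The other layers have cohomology in degrees greater than $u$. Both claims follow.

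(ii) By the proof of (i), every morphism $\Pi V\to\Pi W$ in $H^0\cT$ comes from a map $V\to Wt^j$. So the essential image of $\Pi$ is a triangulated subcategory. It contains the complexes $P\otimes T$, which correspond in $\Dsg(A)$ to the projective $B$-modules with $x$ acting as zero. Every $A$-module is an extension of two modules killed by $x$, and $B$ has finite global dimension. Hence $\Pi$ is essentially surjective.

Suppose now that the $\cH$-cohomology of $\overline V$ lies in degrees $m,\dots,n$, with $m<n$. Let $M$ be a bounded complex of projectives representing $H^n_{\cH}(\overline V)[-n]$. With $t$ acting as zero, $M$ is resolved by the cone $M'\in\cP$ of
\[
t\colon M\otimes k[t][1]\to M\otimes k[t].
\]
We have $\overline{M'}=M\oplus M[2]$, and $\Pi M'$ is contractible. Lift the canonical map $V\to\overline V\to M$ to a map $V\to M'$, and let $V'$ be its fibre. Then $\Pi V'\cong\Pi V$, and there is a triangle
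\[
\overline{V'}\longrightarrow\overline V\longrightarrow M\oplus M[2]\longrightarrow\overline{V'}[1].
\]
The second map is an isomorphism on $H^n_{\cH}$, and its target has cohomology only in degrees $n$ and $n-2$. So $\overline{V'}$ has cohomology in degrees $m,\dots,n-1$. Repeating this, we reach $\overline V\in\cH[-m]$. Finally we replace $V$ by $Vt^m$.
\end{proof}

\begin{prop}\label{prop:invisible}
Let $\eta\colon Q_1\to Q_2$ be a morphism in $\Db(B^\en)$, and assume that
\[
Q_1\Lt_B\cH\subseteq\cH\qquad\text{and}\qquad Q_2\Lt_B\cH\subseteq\cH[d+4].
\]
Then $(\eta\otimes R)\Lt_AU$ is invisible for every biperfect complex $U$ of $A$-bimodules.
\end{prop}

\begin{proof}
We may assume that $\eta$ is a chain map and that $Q_1$, $Q_2$ and $U$ are biprojective. Put $\Psi_i=\Psi_{Q_i\otimes R}$. Restricting $\Psi_i$ in the second variable along the dg functor $U[j]\otimes_A-\colon\cA\to\cA$ gives $\Psi_{(Q_i\otimes R)\otimes_AU}[j]$. Restriction commutes with truncation, and $j$ is arbitrary. So it suffices to prove that $\tau_{\le0}\Psi_1\to\tau_{\ge-3}\Psi_2$ is zero.

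Let $\cS\subseteq\cP$ be the full subcategory of objects $V$ with $\overline V\in\cH$. By Lemma~\ref{lem:rees}, $\Pi\colon\tau_{\le0}\cS\to\cA$ is a quasi-equivalence. We may therefore work with bimodules over $\tau_{\le0}\cS$. Put $\Phi_i(V,W)=\cP(V,Q_i\otimes_BW)$. Since $\Pi(Q_i\otimes_BW)=(Q_i\otimes R)\otimes_A\Pi W$, the functor $\Pi$ gives bimodule maps $\Phi_i\to\Psi_i$ which commute with the maps induced by $\eta$.

For $V,W\in\cS$, the complex $\Hom_B(\overline V,Q_1\otimes_B\overline W)$ has cohomology in degrees at least $0$, and $\Hom_B(\overline V,Q_2\otimes_B\overline W)$ has cohomology in degrees at most $-4$. By Lemma~\ref{lem:rees}(i), we get $\tau_{\le0}\Phi_1\cong\tau_{\le0}\Psi_1$ and $\tau_{\ge-3}\Phi_2=0$. The map in question factors through the latter object, so it is zero.
\end{proof}

\section{Applications and Examples}\label{sec:examples}

We now show that Corollary~\ref{cor:charp} fails over every other field. The first subsection gives a test for \fg{} for the algebras $\Lambda(Y)$. The next two treat characteristic zero and imperfect fields. We then finish the proof of the Main Theorem and relate it to earlier work.

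\subsection{Triangular matrix algebras}
We keep the notation $A=B\otimes R$, with $B\neq0$. Write $\Ext^*_R(k,k)=k[\xi]$, where $\xi$ has degree one. Let $z\in\HH^2(R)$ be the periodicity class, which acts on $k$ as $\xi^2$. We also write $z$ for $1\otimes z\in\HH^2(A)$. A pair $(h,h')$ in $\HH^n(A)$, with $n$ even, is \textbf{compatible} with $Y\in\Db(A^\en)$ if $h\cdot Y=Y\cdot h'$. Powers of a compatible pair are compatible.

\begin{lem}\label{lem:triangular}
Let $Y$ be a biperfect complex of $A$-bimodules.
\begin{enumerate}
\item[(i)] If $(z^r,z^r)$ is compatible with $Y$ for some $r\ge1$, then $\Lambda(Y)$ satisfies \fg{}.
\item[(ii)] If $\Lambda(Y)$ satisfies \fg{}, then there is a pair $(h,h')$ of positive even degree, compatible with $Y$, such that $h$ acts non-nilpotently on $A/\rad A$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(Y)=\bigl(\begin{smallmatrix}A&0\\N&A\end{smallmatrix}\bigr)$. The algebra $A^\en$ is Gorenstein, and $Y\cong N[m]$ in $\Dsg(A^\en)$. By Theorem~\ref{thm:buchweitz}, a pair of large degree is compatible with $Y$ if and only if it is compatible with $N$.

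There is an exact sequence \cite{MP,GS}
\[
\HH^n(\Lambda)\longrightarrow\HH^n(A)\oplus\HH^n(A)\longrightarrow\Ext^n_{A^\en}(N,N).
\]
The first map consists of the ring homomorphisms $g\mapsto e_2ge_2$ and $g\mapsto e_1ge_1$, and the second is $(h,h')\mapsto h\cdot N-N\cdot h'$ up to sign. For an $A$-module $V$ and a $\Lambda$-module $M$ we have
\[
\Ext^*_\Lambda(\Lambda e_i\otimes_AV,M)\cong\Ext^*_A(V,e_iM),
\]
where $g$ acts on the right hand side through $e_ige_i$ \cite[Proposition~7.2]{PSS}. The modules $\Lambda e_i\otimes_AV$ generate $\Db(\Lambda)$. Hence $E(\Lambda)$ is finite over a finitely generated graded subalgebra $H\subseteq\HH^\ev(\Lambda)$ if and only if $E(A)$ is finite over both $e_1He_1$ and $e_2He_2$.

Now $E(A)=E(B)\otimes k[\xi]$, with $E(B)$ finite dimensional. For (i), let $H$ be generated by a preimage of a large power of $(z^r,z^r)$, and use Corollary~\ref{cor:criterion}. For (ii), take $H=k[h_1,\dots,h_m]$ as in \eqref{eq:fg}. Since $E(A)$ is infinite dimensional, some $e_2h_je_2$ acts non-nilpotently on $A/\rad A$. A large power of $(e_2h_je_2,e_1h_je_1)$ is the required pair.
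\end{proof}

\subsection{Fields of characteristic zero}
Let $B$ be the Beilinson algebra of $\mathbb P^4_k$, so that $\Db(B)\simeq\Db(\operatorname{coh}\mathbb P^4_k)$ \cite{Be}. It is a bound quiver algebra of a connected quiver without oriented cycles. Thus $B$ is perfect over $B^\en$, the ring $\HH^*(B)$ is finite dimensional, and $\HH^0(B)=k$. Let $\cH$ correspond to the coherent sheaves, and take $d=4$.

By uniqueness of Serre functors \cite{BK}, the functor $DB\Lt_B-$ corresponds to $\omega[4]\otimes-$, where $\omega$ is the canonical bundle. Its inverse is given by
\[
\Theta=\RHom_B(DB,B)\cong\RHom_{B^\en}(B,B^\en).
\]
Put $Q_1=\Theta[4]$ and $Q_2=DB[4]$. Then $Q_1\Lt_B\cH=\cH$ and $Q_2\Lt_B\cH=\cH[8]$. Moreover
\[
\Hom_{\Db(B^\en)}(Q_1,Q_2)\cong H^0(DB\Lt_{B^\en}B)\cong D\HH^0(B)=k.
\]
Represent $Q_1$ and $Q_2$ by biprojective complexes, and a nonzero element of this space by a chain map $\eta$. Let $Q=Q_1\oplus Q_2$, and let $\sigma=1+\eta$, an automorphism of $Q$. Define $Y$ to be the complex $Q\otimes R$ with its usual right $A$-action and left $B$-action, but with
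\[
x(q\otimes r)=\sigma(q)\otimes xr.
\]
This is a biprojective complex of $A$-bimodules. We reserve the notation $Q\otimes R$ for the untwisted complex.

\begin{prop}\label{prop:zero}
Let $k$ have characteristic zero. The algebras $\Lambda(Q\otimes R)$ and $\Lambda(Y)$ are $k$-linearly singularly equivalent. The first satisfies \fg{} and the second does not.
\end{prop}

\begin{proof}
The complex $Y$ is an extension of $Q_1\otimes R$ by $Q_2\otimes R$. It is the pullback along $\eta\otimes R$ of the self-extension of $Q_2\otimes R$ obtained by the same construction from the identity of $Q_2$. So $Y$ is the cone of a map $(Q_1\otimes R)[-1]\to Q_2\otimes R$ which factors through $(\eta\otimes R)[-1]$. This map is invisible by Proposition~\ref{prop:invisible}, and Proposition~\ref{prop:equivalence} gives the equivalence. The pair $(z,z)$ is compatible with $Q\otimes R$, so $\Lambda(Q\otimes R)$ satisfies \fg{}.

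Suppose that $\Lambda(Y)$ satisfies \fg{}. Let $(h,h')$ be a pair as in Lemma~\ref{lem:triangular}(ii), of degree $n$. We apply $-\Lt_Rk$ to the equation $h\cdot Y=Y\cdot h'$. This functor takes values in the derived category of $B^\en\otimes R$. It sends $A$ to $B$ and $Y$ to $Q$, with $x$ acting as zero on both. The graded endomorphism rings of these objects are $\HH^*(B)\otimes k[\xi]$ and $\Ext^*_{B^\en}(Q,Q)\otimes k[\xi]$. Write
\[
h\Lt_Rk=\sum_{j\ge0}b_j\otimes\xi^{n-j},\qquad h'\Lt_Rk=\sum_{j\ge0}b'_j\otimes\xi^{n-j},\qquad b_j,b'_j\in\HH^j(B).
\]
The terms with $j>0$ are nilpotent, so the scalar $b_0$ is nonzero by the choice of $h$.

The map $h\cdot Y$ is sent to $(h\Lt_Rk)\Lt_BQ$, whose coefficient of $\xi^n$ is $b_0$. The map $Y\cdot h'$ is sent to the image of $h'\Lt_Rk$ under $Y\otimes_A-$. This functor takes $b\otimes1$ to $(Q\cdot b)\otimes1$. It takes the extension $0\to B\to A\to B\to0$, whose class is $1\otimes\xi$, to the extension $0\to Q\to Y\to Q\to0$. By the definition of the action of $x$, the class of the latter is $\sigma\otimes\xi$, up to sign. As $n$ is even, comparing coefficients of $\xi^n$ gives
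\[
b_0=b'_0\sigma^n=b'_0(1+n\eta)\qquad\text{in }\End_{\Db(B^\en)}(Q).
\]
Hence $b'_0=b_0\ne0$ and $n\eta=0$. This is impossible in characteristic zero.
\end{proof}

\subsection{Imperfect fields}
Let $k$ be imperfect of characteristic $p$, and let $B=L$ be a purely inseparable field extension of degree $p$. Take $\cH=\fmod L$ and $d=0$. Since $L^\en\cong L[\varepsilon]/(\varepsilon^p)$, the ring $\HH^*(L)$ is free of rank two over a polynomial ring $L[\chi]$, with $\chi$ of degree two. The ring $\HH^*(A)=\HH^*(L)\otimes\HH^*(R)$ is generated by $L$, $\chi$, $z$, nilpotent elements and, if $p=2$, square roots of $\chi$ and $z$. So for every class $h$ of even degree, $h^q$ lies in $L[\chi,z]$ for all large powers $q$ of $p$.

Let $z_1$ and $z_2$ denote the left and right actions of $z$ on $\Db(A^\en)$, and let $\chi$ denote its own left action. Regard $L=A/(x)$ as an $A$-bimodule. By the K\"unneth formula, $\Ext^*_{A^\en}(L,L)$ is free over the polynomial ring $L[\chi,z_1,z_2]$. The left and right actions of $f\in L[\chi,z]$ on $L$ are $f(\chi,z_1)$ and $f(\chi,z_2)$. Put
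\[
P=z_1^2-z_2^2-\chi z_1,\qquad Z=\cone(P\colon L\to L[4]),\qquad Y=A\oplus Z.
\]
As a map of left or of right $A$-modules, $P$ is $\pm\xi^4$, whose cone is perfect. So $Y$ is biperfect. Let $Y'$ be the cone of $\chi^2\colon Y\to Y[4]$.

\begin{prop}\label{prop:imperfect}
The algebras $\Lambda(Y')$ and $\Lambda(Y[1]\oplus Y[4])$ are $k$-linearly singularly equivalent. The first satisfies \fg{} and the second does not.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:invisible} to $\eta=\chi^2\colon L\to L[4]$ and $U=Y$. Then Proposition~\ref{prop:equivalence} gives the equivalence.

If a central element kills two objects of a triangle, then its square kills the third. Likewise the square of a central element kills its own cone. Hence $\chi$ is nilpotent on $Y'$. Also $z_1-z_2$ is nilpotent on the summand of $Y'$ that comes from $A$, and $P$ is nilpotent on the summand that comes from $Z$. It follows that $z_1^2-z_2^2=P+\chi z_1$ is nilpotent on $Y'$. Therefore $z_1^{2q}=z_2^{2q}$ on $Y'$ for a large power $q$ of $p$, and Lemma~\ref{lem:triangular}(i) applies.

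Suppose that the second algebra satisfies \fg{}, and let $(h,h')$ be as in Lemma~\ref{lem:triangular}(ii). This pair is compatible with both $A$ and $Z$. Compatibility with $A$ means that $h=h'$. Passing to a power, we may assume that $h$ is a homogeneous polynomial $f(\chi,z)$ over $L$. Since $\chi$ acts as zero on the left module $A/\rad A$, the polynomial $F(w)=f(1,w)$ is not constant.

Compatibility with $Z$ shows that $f(\chi,z_1)-f(\chi,z_2)$ annihilates $\Hom^*(L,Z)$. Up to a shift this module is $\Ext^*_{A^\en}(L,L)/(P)$, which is nonzero and free over $L[\chi,z_1,z_2]/(P)$. So $P$ divides $f(\chi,z_1)-f(\chi,z_2)$. Let $\varphi=-w^2+\cdots\in L[[w]]$ be the solution of $\varphi^2-\varphi=w^2$ without constant term. Substituting $(\chi,z_1,z_2)=(1,\varphi,w)$ gives $F(\varphi(w))=F(w)$. If $F-F(0)$ vanishes to order $r\geq1$ at zero, then this forces $2r=r$, a contradiction.
\end{proof}

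\subsection{The dependence on the field}
We can now prove the last part of the Main Theorem.

\begin{thm}\label{thm:fields}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} in part \textup{(iii)} of the Main Theorem are equivalent.
\end{thm}

\begin{proof}
Theorem~\ref{thm:yoneda} shows that (a) implies (b), and Lemma~\ref{lem:transfer} shows that (b) implies (c). If (a) fails, then $k$ has characteristic zero or is imperfect. In these cases (c) fails by Propositions~\ref{prop:zero} and~\ref{prop:imperfect}.
\end{proof}

Together with Corollary~\ref{cor:standard}, the examples have the following consequence.

\begin{cor}
Over every field which has characteristic zero or is imperfect, there are two singularly equivalent Gorenstein algebras such that no singular equivalence between them is given by a biperfect complex of bimodules.
\end{cor}

The algebras constructed here are not selfinjective. We have not decided whether counterexamples exist among selfinjective algebras over these fields.

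\subsection{Comparison to earlier work}\label{sub:comparison}
The closest predecessors of Section~\ref{sec:standard} are \cite[Theorem~7.10]{PSS}, \cite{Sk} and \cite[Theorem~10]{HQW}. In each of these settings the two Hochschild cohomology rings agree in large degrees, which the example at the start of Section~\ref{sec:standard} shows to be false in ours. Corollary~\ref{cor:standard} contains the theorem of \cite{Sk}. For algebras with separable semisimple quotients it follows from that theorem and the main result of \cite{Da}, so its new content is the inseparable case. Keller \cite{Ke} identifies singular Hochschild cohomology with the Hochschild cohomology of the dg singularity category under a separability assumption. Corollary~\ref{cor:charp} makes no use of an enhancement.

For Koszul algebras, the criterion of Theorem~\ref{thm:yoneda} is due to Erdmann and Solberg \cite{ES}, with no restriction on the characteristic. In general, Briggs and G\'elinas \cite{BG} identify the image of $\HH^*(\Lambda)$ in $E(\Lambda)$ with the $A_\infty$-centre, which can be smaller than the graded centre. Theorem~\ref{thm:fields} says exactly when this difference is irrelevant for \fg{}. Frobenius powers are a familiar source of permanent cycles in spectral sequences, and they are used to prove finite generation in \cite{NWW}. Lemma~\ref{lem:frobenius} is a triangulated form of that idea.

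The principle behind Section~\ref{sec:gluing} is that a sufficiently high deformation is not seen by a triangulated category of small homological dimension. It appears in the work of Patchkoria and Pstr\k{a}gowski \cite{PP}, and of Rizzardo, Symons and Van den Bergh \cite{RSV}. The latter authors construct non-unique enhancements by gluing two copies of a field along an extension of high degree. What is added here is a version for singularity categories of finite dimensional algebras, together with deformations that change \fg{}.

\end{document}
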